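\documentclass{amsart}

\title{An elementary proof of Lapointe's theorem on bipolar Lawson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\begin{abstract}
Lapointe determined the topological type of the bipolar Lawson surface $\tilde\tau_{r,k}$ and the rank
of the Laplace eigenvalue for which its metric is extremal. We give a short, self-contained proof of this theorem.
One trigonometric substitution puts the immersion in a form that displays its symmetries,
and one integration by parts determines the number of eigenvalues below $2$.
Elliptic functions, oscillation theory and the theory of the Ince and Lam\'e equations are not used.
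\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Extremal metrics}
For a closed connected surface $M$ with metric $g$, denote by
\[
0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\dots
\]
the eigenvalues of the nonnegative Laplacian $\Delta_g$, repeated according to multiplicity.
Along an analytic family of metrics each $\lambda_j$ has one-sided derivatives (see \cite{Ber}).
This leads to the following notion, which goes back to \cite{Nad} and \cite{EI00}. We take it in the form used in \cite{Lap}.

\begin{definition}
\label{defext}
The metric $g$ is extremal for $\lambda_j$ if every analytic family $g_t$ of constant area with $g_0=g$ satisfies
\[
\frac{d}{dt}\lambda_j(g_t)\Big|_{t=0^+}\le 0\le\frac{d}{dt}\lambda_j(g_t)\Big|_{t=0^-}.
\]
\end{definition}

El Soufi and Ilias \cite{EI08} showed that a minimal surface in a unit sphere is extremal for $\lambda_N$,
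where $N$ is the number of its eigenvalues smaller than $2$, including $\lambda_0$.
The difficulty in any given example is to find $N$.

\subsection{Lawson's bipolar surfaces}
Fix coprime integers $r>k>0$ and identify $\mathbb R^4$ with $\mathbb C^2$.
Lawson's minimal surface $\tau_{r,k}$ in $\mathbb S^3$ and its unit normal are parametrized by
\[
I(u,v)=(e^{iru}\cos v,\ e^{iku}\sin v),\qquad
I^*(u,v)=\frac1w\,(-ik\,e^{iru}\sin v,\ ir\,e^{iku}\cos v),
\]
where $w=\sqrt{r^2\cos^2v+k^2\sin^2v}$. Its bipolar map (see \cite{Law}) is
\[
\tilde I=I\wedge I^*:\mathbb R^2\to\mathbb S^5\subset\Lambda^2\mathbb R^4 .
\]
As in \cite{Lap}, the bipolar surface $\tilde\tau_{r,k}$ is the quotient of $\mathbb R^2$ by the group of all
diffeomorphisms that leave $\tilde I$ unchanged, with the metric induced by $\tilde I$.
The best known example is the Klein bottle $\tilde\tau_{3,1}$, which maximizes $\lambda_1$ among Klein bottles of the same area
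(see \cite{JNP}, \cite{EGJ}).

\subsection{The extremal eigenvalue of a bipolar surface}
Our aim is to prove the main theorem of \cite{Lap}.

\begin{theorem}[Lapointe]
\label{thm1}
The metric of $\tilde\tau_{r,k}$ is extremal for $\lambda_N$, where the surface and the rank $N$ are as follows:
\begin{enumerate}
\item a torus and $N=4r-2$, when $rk$ is even;
\item a torus and $N=2r-2$, when $rk\equiv1\pmod 4$;
\item a Klein bottle and $N=r-2$, when $rk\equiv3\pmod 4$.
\end{enumerate}
In each case $\lambda_{N-1}<2=\lambda_N=\dots=\lambda_{N+4}<\lambda_{N+5}$.
\end{theorem}

Apart from calculus, the proof needs only eigenfunction expansions and the min-max principle.
In particular, the extremality criterion quoted above is reproved.
We start from an explicit form of the immersion. Put
\[
\delta=\gcd(r+k,r-k),\qquad n=\frac{r+k}{\delta},\qquad m=\frac{r-k}{\delta},
\]
so that $n>m>0$ are coprime, and consider the functions
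\[
s=\sin\theta,\qquad c=\cos\theta,\qquad D=\sqrt{n^2-m^2\sin^2\theta}>0 .
\]

\begin{theorem}
\label{thm2}
After a diffeomorphism $(u,v)\mapsto(x,\theta)$ of $\mathbb R^2$ and a linear isometry of the target, $\tilde I$ becomes
\begin{equation}
\label{Phi}
\Phi(x,\theta)=\frac{1}{n\sqrt2}\left(\sqrt{n^2+m^2}\,s,\ \ n\,c\,e^{imx},\ \ D\,e^{inx}\right)
\in\mathbb S^4\subset\mathbb R\times\mathbb C^2 .
\end{equation}
This map is an immersion, and $\Delta_g\Phi=2\Phi$ for the induced metric $g$.
\end{theorem}

The map (\ref{Phi}) is not new. Up to the choice of coordinates it is the model surface $\rho_{n,m}$ of \cite{Lap}
and the surface $T_{m,0,n}$ of Penskoi \cite{Pen}. Its identification with $\tilde\tau_{r,k}$ was carried out in
\cite{Lap} and by Causley \cite{Cau} with the help of elliptic functions. Here it comes from the addition formulas for sine and cosine.

\subsection{Plan of the paper}
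Section \ref{secgeom} contains the proof of Theorem \ref{thm2} and gives the topological type of $\tilde\tau_{r,k}$.
In section \ref{secrank} we count the eigenvalues below $2$ and deduce Theorem \ref{thm1}.
Section \ref{seccomp} compares the argument with earlier ones and names the sources of its ingredients.

\section{Immersion of a bipolar surface in $\mathbb S^4$ by elementary functions}
\label{secgeom}

\subsection{A change of variables}
Let $\psi(v)$ be the smooth angle determined by $we^{i\psi}=r\cos v+ik\sin v$ and $\psi(0)=0$. Then $d\psi/dv=rk/w^2>0$ and
\[
I^*=(-ie^{iru}\sin\psi,\ ie^{iku}\cos\psi).
\]
For $z,\zeta\in\mathbb C^2=\mathbb R^4$, the standard coordinates $\xi_{ab}$ of $z\wedge\zeta$ satisfy
\begin{align*}
\xi_{12}&=\operatorname{Im}(\bar z_1\zeta_1),&
(\xi_{13}+\xi_{24})+i(\xi_{23}-\xi_{14})&=z_1\bar\zeta_2-\bar z_2\zeta_1,\\
\xi_{34}&=\operatorname{Im}(\bar z_2\zeta_2),&
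(\xi_{13}-\xi_{24})+i(\xi_{23}+\xi_{14})&=z_1\zeta_2-z_2\zeta_1 .
\end{align*}
Hence
\[
A(z\wedge\zeta)=\frac1{\sqrt2}\left(\xi_{34}-\xi_{12},\ \xi_{34}+\xi_{12},\
i(z_1\bar\zeta_2-\bar z_2\zeta_1),\ -i(z_1\zeta_2-z_2\zeta_1)\right)
\]
defines a linear isometry $\Lambda^2\mathbb R^4\to\mathbb R^2\times\mathbb C^2$.
Substituting $z=I$ and $\zeta=I^*$ gives
\[
A\tilde I=\frac1{\sqrt2}\left(\sin(v+\psi),\ \sin(v-\psi),\ \cos(v+\psi)\,e^{i(r-k)u},\ \cos(v-\psi)\,e^{i(r+k)u}\right).
\]
Now set
\[
x=\delta u,\qquad\theta=v+\psi(v).
\]
This is a diffeomorphism of $\mathbb R^2$, since $d\theta/dv>1$. The definition of $\psi$ gives
\[
w\sin(v\pm\psi)=(r\pm k)\sin v\cos v,\qquad w\cos(v-\psi)=r\cos^2v+k\sin^2v>0 .
\]
Therefore $\sin(v-\psi)=\frac mn s$ and $\cos(v-\psi)=\frac1nD$.
A fixed rotation of $\mathbb R^2$ takes $(s,\frac mns)$ to $(\frac1n\sqrt{n^2+m^2}\,s,0)$.
Dropping the zero coordinate, we obtain (\ref{Phi}).

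\subsection{The metric and the Laplacian}
Put $dy=d\theta/D$, and let a prime denote $\partial_y=D\,\partial_\theta$. Then
\begin{equation}
\label{first}
s'=cD,\qquad c'=-sD,\qquad D'=-m^2sc .
\end{equation}
Write $V=D^2+m^2c^2>0$. The vectors $\Phi_x$ and $\Phi'$ are orthogonal, $2|\Phi_x|^2=V$, and
\begin{align*}
2n^2|\Phi'|^2&=(n^2+m^2)c^2D^2+n^2s^2D^2+m^4s^2c^2\\
&=n^2D^2+m^2c^2(D^2+m^2s^2)=n^2V .
\end{align*}
So $\Phi$ is an immersion with induced metric $g=\frac V2(dx^2+dy^2)$. Consequently
\begin{equation}
\label{H}
\Delta_g-2=\frac2V\,H,\qquad\text{where}\quad H=-\partial_x^2+L,\quad L=-\partial_y^2-V .
\end{equation}
Differentiating (\ref{first}) once more, we find
\[
s''=-(D^2+m^2c^2)s,\qquad c''=-(D^2-m^2s^2)c,\qquad D''=-m^2(c^2-s^2)D .
\]
The three coefficients are $-V$, $m^2-V$ and $n^2-V$, so
\begin{equation}
\label{three}
Ls=0,\qquad Lc=-m^2c,\qquad LD=-n^2D .
\end{equation}
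Thus $H\Phi=0$, that is, $\Delta_g\Phi=2\Phi$. Theorem \ref{thm2} is proved.

\subsection{Torus or Klein bottle}
The map $\Phi$ descends to the torus $\mathbb T=(\mathbb R/2\pi\mathbb Z)^2$ with coordinates $(x,\theta)$. The involution
\[
\sigma(x,\theta)=(x+\pi,\pi-\theta)
\]
of $\mathbb T$ has no fixed points and reverses orientation, so $\mathbb T/\sigma$ is a Klein bottle.
It fixes the functions $s$ and $D$ and changes the sign of $c$.

\begin{lemma}
\label{topology}
The surface $\tilde\tau_{r,k}$ is $\mathbb T$ if $n$ is odd, and $\mathbb T/\sigma$ if $n$ is even.
\end{lemma}

\begin{proof}
Call this torus or Klein bottle $M$. If $n$ is even, then $m$ is odd and $\Phi\circ\sigma=\Phi$.
So $\Phi$ descends to $M$ in both cases.

Suppose that $\Phi(x_1,\theta_1)=\Phi(x,\theta)$ with $\cos\theta\ne0$.
The first coordinate gives $\sin\theta_1=\sin\theta$, hence $\cos\theta_1=\varepsilon\cos\theta$ with $\varepsilon=\pm1$.
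The other two coordinates show that $\omega=e^{i(x_1-x)}$ satisfies $\omega^m=\varepsilon$ and $\omega^n=1$.
As $m$ and $n$ are coprime, $\omega^2=1$. If $\omega=1$, then $\varepsilon=1$ and the two points coincide in $\mathbb T$.
If $\omega=-1$, then $n$ is even, $m$ is odd and $\varepsilon=-1$, so the two points are exchanged by $\sigma$.
Either way they coincide in $M$.

It follows that a diffeomorphism of $\mathbb R^2$ preserving $\Phi$ preserves the projection $\mathbb R^2\to M$
on the dense set $\{\cos\theta\neq0\}$, and hence everywhere.
The diffeomorphisms preserving $\Phi$ are therefore exactly the deck transformations of $\mathbb R^2\to M$.
\end{proof}

\section{The rank of the eigenvalue $2$}
\label{secrank}

\subsection{The nonpositive spectrum of $L$}
We regard $L$ as a Schr\"odinger operator on the circle $\theta\in\mathbb R/2\pi\mathbb Z$ with length element $dy$.
It is self-adjoint in $L^2(dy)$ and has an orthogonal basis of smooth real eigenfunctions.
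By (\ref{three}) we may include $D$, $c$ and $s$ in this basis.

\begin{lemma}
\label{key}
All the other eigenfunctions in the basis have positive eigenvalues.
\end{lemma}

\begin{proof}
Let $L\phi=\mu\phi$, with $\mu\le0$ and $\phi$ real and orthogonal to $D$ and $c$.
The zeros of $s$ are $\theta=0$ and $\theta=\pi$, and they are simple. At these points $(D,c)$ equals $(n,1)$ and $(n,-1)$.
We can therefore choose real numbers $a,b$ such that $\phi+aD+bc$ vanishes at both points, and then
\[
\phi+aD+bc=sh
\]
for a smooth function $h$ on the circle. Since $Ls=0$, we have $s\,L(sh)=-(s^2h')'$.
Integration by parts and (\ref{three}) now give
\[
\int s^2(h')^2\,dy=\int sh\,L(sh)\,dy=\mu\|\phi\|^2-a^2n^2\|D\|^2-b^2m^2\|c\|^2 .
\]
The left side is nonnegative and each term on the right is nonpositive.
Hence $a=b=0$ and $h$ is constant, so $\phi$ is a multiple of $s$.
\end{proof}

\subsection{Counting the eigenvalues}

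\begin{prop}
\label{count}
The number of eigenvalues of $\Delta_g$ smaller than $2$ is $2(n+m)-2$ on $\mathbb T$.
If $n$ is even, it is $n+m-2$ on $\mathbb T/\sigma$. On both surfaces the eigenvalue $2$ has multiplicity $5$.
\end{prop}

\begin{proof}
Let $M$ be either surface. The operator $H$ and the measure $dx\,dy$ are $\sigma$-invariant, so they are defined on $M$.
We use complex-valued functions, which does not change multiplicities. Since $dA_g=\frac V2\,dx\,dy$, formula (\ref{H}) gives
\[
\int_M\bar F\,(\Delta_g-2)F\,dA_g=\int_M\bar F\,HF\,dx\,dy .
\]
By the min-max principle, $\Delta_g-2$ and $H$ have the same number of negative eigenvalues,
namely the largest dimension of a subspace on which this form is negative definite. By (\ref{H}) they also have the same kernel.

On $\mathbb T$, the products $\phi\,e^{ipx}$, with $p\in\mathbb Z$ and $\phi$ in our basis, form a basis of eigenfunctions of $H$.
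If $L\phi=\mu\phi$, the eigenvalue of the product is $p^2+\mu$.
By Lemma \ref{key}, the products with negative eigenvalue are exactly
\begin{equation}
\label{list}
De^{ipx}\quad(|p|<n),\qquad\qquad ce^{ipx}\quad(|p|<m),
\end{equation}
and the kernel of $H$ is spanned by the five functions $s$, $ce^{\pm imx}$, $De^{\pm inx}$.
The list (\ref{list}) has $(2n-1)+(2m-1)$ entries.

On $\mathbb T/\sigma$, where $n$ is even and $m$ is odd, we must keep the $\sigma$-invariant part of each eigenspace.
The involution multiplies $De^{ipx}$ by $(-1)^p$ and $ce^{ipx}$ by $(-1)^{p+1}$.
The whole kernel is therefore invariant. From (\ref{list}) there remain the $n-1$ even values of $p$ with $|p|<n$
and the $m-1$ odd values of $p$ with $|p|<m$.
\end{proof}

\subsection{Extremality}
The next statement is a quantitative form of the criterion of El Soufi and Ilias.

\begin{prop}
\label{extremal}
Let $\Phi$ be an isometric immersion of a closed connected surface $(M,g)$ into a unit sphere, with $\Delta_g\Phi=2\Phi$,
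and let $\lambda_{N-1}(g)<2=\lambda_N(g)$. For every smooth family $g_t$ of constant area with $g_0=g$ there is a constant $C$ such that
\[
\lambda_N(g_t)\le2+Ct^2
\]
for small $|t|$. In particular, $g$ is extremal for $\lambda_N$.
\end{prop}

\begin{proof}
All inner products are taken in $L^2(g_t)$. The function $R=\Delta_{g_t}\Phi-2\Phi$ is $O(t)$ uniformly, so $\|R\|^2=O(t^2)$.
Let $\alpha^2,\beta^2$ be the pointwise eigenvalues of $g$ with respect to $g_t$, with $\alpha,\beta>0$. Then $\alpha,\beta=1+O(t)$,
$|d\Phi|_{g_t}^2=\alpha^2+\beta^2$ and $dA_g=\alpha\beta\,dA_{g_t}$. Since $|\Phi|=1$ and the area is constant,
\[
\langle R,\Phi\rangle=\int_M(\alpha^2+\beta^2)\,dA_{g_t}-2\Area(g)=\int_M(\alpha-\beta)^2\,dA_{g_t}=O(t^2).
\]
Put $\mu=\lambda_{N-1}(g_t)$ and $\nu=\lambda_N(g_t)$. The polynomial $(\lambda-\mu)(\lambda-\nu)$ is nonnegative on the
spectrum of $\Delta_{g_t}$. Expanding $\Phi$ in eigenfunctions, we get
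\begin{align*}
0&\le\big\langle(\Delta_{g_t}-\mu)\Phi,\,(\Delta_{g_t}-\nu)\Phi\big\rangle\\
&=\|R\|^2+(4-\mu-\nu)\langle R,\Phi\rangle-(2-\mu)(\nu-2)\Area(g).
\end{align*}
By the min-max principle, $\mu$ and $\nu$ are continuous in $t$. Thus $(2-\mu)(\nu-2)\le O(t^2)$, while
$2-\mu\to2-\lambda_{N-1}(g)>0$ as $t\to0$. This gives $\nu\le2+Ct^2$.
Dividing $\nu-2\le Ct^2$ by $t$ and letting $t\to0^\pm$ yields the two inequalities of Definition \ref{defext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $rk$ is even, then $\delta=1$, $n$ is odd and $n+m=2r$.
If $rk$ is odd, then $\delta=2$, $n+m=r$ and $rk=n^2-m^2$.
In that case $n$ is odd when $rk\equiv1\pmod4$ and even when $rk\equiv3\pmod4$.
Lemma \ref{topology} and Proposition \ref{count} therefore give
\begin{enumerate}
\item a torus with $N=2(n+m)-2=4r-2$;
\item a torus with $N=2(n+m)-2=2r-2$;
\item a Klein bottle with $N=n+m-2=r-2$.
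\end{enumerate}
Here $\lambda_0,\dots,\lambda_{N-1}$ are the eigenvalues below $2$, and $2$ has multiplicity $5$.
By Theorem \ref{thm2}, Proposition \ref{extremal} applies, so the metric is extremal for $\lambda_N$.
\end{proof}

\noindent{\bf Remark.} In case (3), the same two propositions show that the double cover $\mathbb T$ is extremal for $\lambda_{2r-2}$.
In all three cases, taking $\mu=\lambda_{N+4}(g_t)$ and $\nu=\lambda_{N+5}(g_t)$ in the proof of Proposition \ref{extremal}
gives $\lambda_{N+4}(g_t)\ge2-Ct^2$. Hence $\lambda_{N+4}$ satisfies the inequalities of Definition \ref{defext} with the signs reversed.

\section{Comparison with other approaches}
\label{seccomp}

\subsection{Earlier proofs}
We know of two earlier routes to Theorem \ref{thm1}.
Lapointe \cite{Lap} builds $\rho_{n,m}$ from an integrable system, extending the construction in \cite{JNP},
and matches it with $\tilde\tau_{r,k}$ through identities for Jacobi functions.
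He then counts eigenvalues using Haupt's oscillation theorem, the coexistence theorem for Ince's equation,
and derivatives of Hill's discriminant.

The second route combines two papers. Penskoi \cite{Pen} finds the rank for the larger family $T_{a,b,c}$
by reduction to the Lam\'e equation, and Causley \cite{Cau} identifies $\tilde\tau_{r,k}$ with $T_{m,0,n}$
by transformations of elliptic functions and their periods.
A streamlined version of the Lam\'e method is given by Karpukhin \cite{Kar15} for another subfamily of $T_{a,b,c}$.
It rests on Sturm's oscillation theorem, monotonicity of the eigenvalues in the frequency, and a separate estimate for a Lam\'e eigenvalue.

In the present proof, the substitution $\theta=v+\psi$ replaces the elliptic identities, and the Klein bottle symmetry becomes the affine map $\sigma$.
Passing from $\Delta_g$ to $H$ makes the dependence on the frequency an additive term $p^2$, so there is no family of eigenvalue problems to follow.
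The one remaining problem is settled by Lemma \ref{key}.

\subsection{Origin of the ingredients}
The individual devices are classical, and our contribution is their combination.
The isometry $A$ comes from the splitting of $\Lambda^2\mathbb R^4$ into self-dual and anti-self-dual parts.
The relation $\sin(2v-\theta)=\frac mn\sin\theta$ is Landen's substitution, which appears in \cite{Lap} and \cite{Cau} in its elliptic form.

With $y=0$ at $\theta=0$, the functions $s$, $c$, $D/n$ are $\operatorname{sn}$, $\operatorname{cn}$, $\operatorname{dn}$
of argument $ny$ and modulus $m/n$, and $L$ is a Lam\'e operator of degree one.
The statement of Lemma \ref{key} is thus a known fact about Lam\'e functions (see \cite{Ince}).
The factorization $sh$ in its proof is Jacobi's substitution from the calculus of variations.

Counting eigenvalues below $2$ as the index of a conformally invariant form is standard (see \cite{Kar21}).
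Li \cite{Li} recently used it, together with Floquet theory for the Lam\'e operator, for helicoidal minimal surfaces in $\mathbb S^3$.
The closely related Morse index of $\tau_{r,k}$ itself was computed by Morozov and Penskoi \cite{MP}.
Finally, the inequality in the proof of Proposition \ref{extremal} is that of Temple \cite{Tem} and Kato \cite{Kato}.

\end{document}
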